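\documentclass[pre,twocolumn,showpacs]{revtex4-1}
\usepackage{latexsym,amssymb,amsmath,amsbsy}

\begin{document}

\title{Exact Small-Pressure Law for Statically Jammed and Shear-Driven Frictionless Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the small-$p$ form of the distribution of global pressure for any finite number of frictionless soft spheres, with arbitrary radii, in any dimension $D\ge2$, for a contact potential with any exponent $\alpha>1$. For quasistatic shearing at fixed packing fraction $\phi$ we prove that ${\cal P}(p|\phi)\simeq{\cal A}\,p^{-(\alpha-2)/(\alpha-1)}$, and we give ${\cal A}$ exactly as a sum over jamming and unjamming events. This holds for all but finitely many $\phi$, and the corresponding bounds on the cumulative distribution hold for every $\phi$. Neither isostaticity nor genericity is assumed. For harmonic particles the distribution is therefore finite at $p=0$. This disproves the divergence that was proposed as the signature of a non-trivial yield pressure exponent, $p_0\sim(\phi-\phi_J)^y$ with $y>1$. We also derive relations, valid at all pressures and system sizes, that show what an upturn in the histogram does measure.
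\end{abstract}
\pacs{45.70.-n, 64.70.Q-, 64.60.-i}
\maketitle

\section{Introduction}

Athermal particles with a repulsive contact interaction can avoid one another at low packing fraction $\phi$, but they jam and exert a finite pressure $p$ once $\phi$ exceeds a threshold $\phi_J$. In the standard model of this transition, two frictionless spheres at separation $r_{ij}$, whose radii sum to $d_{ij}$, have energy
\begin{equation}
\frac{1}{\alpha}\left(1-\frac{r_{ij}}{d_{ij}}\right)^\alpha\quad{\rm for}\quad r_{ij}<d_{ij}\enspace,
\label{eV}
\end{equation}
and zero energy otherwise. The harmonic case is $\alpha=2$ and the Hertzian case is $\alpha=5/2$. For statically jammed packings, O'Hern {\it et al.} \cite{OHern} found numerically that $p\sim(\phi-\phi_J)^{\alpha-1}$.

Under slow steady shear, the mean pressure of a large system behaves as
\begin{equation}
p_0(\phi)\sim(\phi-\phi_J)^y\enspace,
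\end{equation}
and it is disputed whether $y=\alpha-1$. For harmonic disks, the scaling analysis of Olsson and Teitel \cite{OlssonTeitel} gave $y=1.08\pm0.03$, and Peshkov and Teitel \cite{Peshkov} found a common value of $y$ for shearing and compression. Kawasaki and Miyazaki \cite{Kawasaki} reported a quasistatic yield stress exponent close to $1.0$.

V{\aa}gberg, Wu, Olsson and Teitel \cite{VWOT} proposed to decide the question from the histogram ${\cal P}(p|\phi)$ of the pressure of a finite system. They assumed that each configuration $i$ has $p\sim(\phi-\phi_{Ji})^y$, with a smoothly distributed threshold $\phi_{Ji}$. This gives
\begin{equation}
{\cal P}(p|\phi)\sim p^{-(1-1/y)}\quad{\rm as}\quad p\to0\enspace.
\label{eVWOT}
\end{equation}
Their histograms for quasistatically sheared harmonic disks turn upward at small $p$, which they interpreted as a divergence and hence as evidence for $y>1$. Their data did not allow the power to be measured.

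In this work we derive the small-$p$ law from the particle model itself. The power is exactly $-(1-1/(\alpha-1))$, whatever the value of $y$, and the amplitude is given by a closed formula.

Several ingredients have numerical precedents. Jamming and unjamming alternate in quasistatic flow near $\phi_J$ \cite{Heussinger}. Disk packings at jamming onset form convex ``geometrical families'' $\phi_J(\gamma)$ as the strain $\gamma$ varies, with a slope set by the stress ratio \cite{Gao,Chen}. Individual shear jamming points show the same exponents as isotropic jamming \cite{BaityJesi,Babu}. What we add is a proof that covers every force-balanced configuration, however degenerate, and every sequence of plastic events, together with the resulting distribution and its amplitude. We first state the results, then prove them, and then discuss their bearing on the analysis of data.

\section{Exact Results}

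We take $N$ spheres of radii $R_i$ in $D\ge2$ dimensions, interacting through Eq.~(\ref{eV}) with any real $\alpha>1$. The box has side $L>2\max_iR_i$ and volume $V=L^D$, and $\phi$ is varied by changing $L$. With Lees-Edwards boundary conditions at strain $\gamma$, the positions are ${\bf r}_i=\Lambda{\bf s}_i$, where $\Lambda=L(1+\gamma\,{\bf e}_1{\bf e}_2^T)$ and the ${\bf s}_i$ are reduced coordinates. Strains $\gamma$ and $\gamma+1$ give the same box.

A bond $b=(i,j,{\bf n})$, with $i<j$ and ${\bf n}\in\mathbb{Z}^D$, has separation and signed overlap
\begin{equation}
{\bf r}_b={\bf r}_i-{\bf r}_j+\Lambda{\bf n}\enspace,\quad \delta_b=1-r_b/d_b\enspace,
\end{equation}
where $d_b=R_i+R_j$. The contact network $G$ is the set of bonds with $\delta_b>0$. It has at most $M\equiv2^DN^2$ members. The contact forces are $f_b=\delta_b^{\alpha-1}/d_b$, and the energy and stress tensor are
\begin{equation}
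E=\frac1\alpha\sum_{b\in G}\delta_b^\alpha\enspace,\quad
{\bf P}=\frac1V\sum_{b\in G}\frac{f_b}{r_b}\,{\bf r}_b{\bf r}_b\enspace.
\end{equation}
The pressure is $p={\rm Tr}[{\bf P}]/D$ and the shear stress is $\sigma=-P_{12}$.

By a {\it state} we mean a configuration in which the forces on every particle balance and no overlap exceeds $1/2$. The second condition only excludes overlaps far larger than those found near jamming. Stability is not required. A state is {\it jammed} if $E>0$. We define
\begin{equation}
u\equiv\left(\frac{\alpha E}{V}\right)^{1/\alpha},\quad
K\equiv\left(\frac{p}{u^{\alpha-1}}\right)^{\alpha},\quad
\mu\equiv\frac{\sigma}{p}\enspace,
\label{edef}
\end{equation}
the last two for jammed states. For $\alpha=2$, $K=Vp^2/2E$ plays the role of a bulk modulus. In general, for small overlaps, $K$ is the number of contacts per unit volume times a factor that depends only on the shape of the overlap distribution.

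For an ensemble of states, let $F(p)$ be the probability that the pressure lies in $(0,p]$, and let ${\cal P}=dF/dp$. To normalize over jammed states only, as in Ref.~\cite{VWOT}, one divides by the jammed fraction. Constants written $c$ and $C$ are positive and may depend on $N$.

\subsection{RAND Ensemble}

In the RAND ensemble we set $\gamma=0$, draw the positions uniformly, and quench to a state along a continuous path of non-increasing energy. We call $\phi_0$ a {\it jamming density} if the set of overlap-free configurations at $\phi_0$ has a connected component in which every configuration contains a touching pair. The density of any collectively jammed hard sphere packing, with rattlers allowed, is of this kind.

\medskip\noindent{\bf Theorem 1.} {\it At each fixed $\phi$, $F(p)=0$ for all sufficiently small $p$. If instead $\phi$ is drawn uniformly from a closed interval with a jamming density in its interior, then for small $p$,}
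\begin{equation}
c\,p^{1/(\alpha-1)}\le F(p)\le C\,p^{1/(\alpha-1)}\enspace.
\label{eF}
\end{equation}

Thus at strictly fixed $\phi$ there is a gap above $p=0$, although it may be far too small to observe. Averaging over $\phi$ replaces the gap by the power law found in Ref.~\cite{VWOT} for this ensemble.

\subsection{QS Ensemble}

Quasistatic (QS) shearing alternates an affine strain step $\Delta\gamma$ with a relaxation that lowers the energy. During the affine step, each positive overlap changes at the rate $|r_{b,1}r_{b,2}|/(r_bd_b)\le1/2$. Since $V^{1/\alpha}u$ is the $\ell^\alpha$ norm of the positive overlaps, the states visited obey
\begin{equation}
u(\gamma')\le u(\gamma)+c_0(\gamma'-\gamma)\quad{\rm for}\quad\gamma'>\gamma\enspace,
\label{erun}
\end{equation}
with $c_0=\frac12(M/V)^{1/\alpha}$, for any step size and any minimization algorithm. Equation~(\ref{erun}) says that $u-c_0\gamma$ is monotone, and the set of states is compact. By Helly's selection theorem, $u(\gamma)$ therefore converges along a subsequence as $\Delta\gamma\to0$. The limit obeys Eq.~(\ref{erun}) and is realized by a state at each strain.

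We accordingly define a {\it run} to be any choice of one state for each $\gamma\in[0,\Gamma]$ that obeys Eq.~(\ref{erun}), where the total strain $\Gamma$ is an integer. A QS ensemble is any (jointly measurable) random run, sampled at a uniformly distributed strain. Brackets $\langle\cdots\rangle$ denote the average over runs. The ensemble is {\it intermittent} if, with positive probability, a run is unjammed at one strain and jammed at a later one.

\medskip\noindent{\bf Theorem 2.} {\it At every $\phi$, every QS ensemble obeys the upper bound of Eq.~(\ref{eF}) for all $p$, with a constant $C$ that depends neither on the ensemble nor on $\Gamma$. An intermittent ensemble also obeys the lower bound for small $p$.}\medskip

To state the sharp form of this law, we say that a run has an {\it event} $e$ at strain $\gamma_e$ if it is jammed on an open interval with endpoint $\gamma_e$, and $u\to0$ as $\gamma\to\gamma_e$ within that interval. The two sides of $\gamma_e$ are counted separately. Events are thus the onsets of jamming and the continuous unjammings. A discontinuous drop to $E=0$ is not an event.

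\medskip\noindent{\bf Theorem 3.} {\it Fix $D$, $\alpha$ and the radii. For all but finitely many $\phi$ the following holds. A run has finitely many events. At each one, $K$ and $\mu$ have finite non-zero limits $K_e$ and $\mu_e$, and}
\begin{equation}
p\simeq K_e\,|\mu_e(\gamma-\gamma_e)|^{\alpha-1}\enspace.
\label{elocal}
\end{equation}
{\it There is a $p_*>0$ such that every QS ensemble has a density ${\cal P}(p|\phi)$ on $(0,p_*)$, and}
\begin{equation}
\lim_{p\to0}\,p^{(\alpha-2)/(\alpha-1)}\,{\cal P}(p|\phi)={\cal A}\enspace,
\label{emain}
\end{equation}
{\it where}
\begin{equation}
{\cal A}=\frac{1}{(\alpha-1)\Gamma}\left\langle\sum_e\frac{1}{|\mu_e|K_e^{1/(\alpha-1)}}\right\rangle\enspace.
\label{eA}
\end{equation}
{\it The amplitude ${\cal A}$ is finite, and it is positive if the ensemble is intermittent.}\medskip

For Hertzian particles in intermittent flow, ${\cal P}$ therefore diverges as $p^{-1/3}$. For harmonic particles it tends to a finite value, equal to the number of events per unit strain times the average over events of $1/(|\mu_e|K_e)$. By Theorem 2, Eq.~(\ref{eVWOT}) with $y>\alpha-1$ fails at every $\phi$ and every $N$.

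\section{Derivation}

We begin with some elementary relations. The trace of the stress tensor gives
\begin{equation}
DVp=\sum_{b\in G}\delta_b^{\alpha-1}(1-\delta_b)\enspace.
\end{equation}
Let $S=\sum_G\delta_b^{\alpha-1}$, and let $\delta_{\max}$ be the largest overlap. In a jammed state $S/2\le DVp\le S$, and so
\begin{equation}
\delta_{\max}\le(2DVp)^{1/(\alpha-1)}\enspace.
\label{edmax}
\end{equation}
We also have $\alpha E\le\delta_{\max}S\le(\alpha E)^{1/\alpha}S$, while H\"older's inequality gives $S\le M^{1/\alpha}(\alpha E)^{1-1/\alpha}$. Together with $|r_{b,1}r_{b,2}|\le r_b^2/2$, these give
\begin{equation}
\frac{1}{(2D)^\alpha V}\le K\le\frac{M}{D^\alpha V}\enspace,\quad|\mu|\le\frac D2\enspace.
\label{eK}
\end{equation}
Finally, $E$ is continuously differentiable near any state, and force balance means $\partial E/\partial{\bf s}_i=0$. Along any differentiable family of states, therefore,
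\begin{equation}
dE=Vp\,d\ln\phi+V\sigma\,d\gamma\enspace.
\label{ework}
\end{equation}

\subsection{Contact Networks}

An excess of weight at small $p$ would require the system to stay barely jammed over an anomalously long range of strain. We exclude this by convexity. The idea of treating a stressed network as a web of cables, for which the problem becomes convex, comes from rigidity theory \cite{Connelly}.

For a finite non-empty set of bonds $G$, define
\begin{equation}
h_G(\gamma)=\sup_{\{{\bf r}_i\}}\ \min_{b\in G}\ \delta_b\enspace.
\end{equation}
This is the largest overlap that can be maintained on all bonds of $G$ at once, ignoring all other pairs. Each ${\bf r}_b$ is an affine function of $(\{{\bf r}_i\},\gamma)$, so $\min_G\delta_b$ is jointly concave in these variables. Maximizing over some of the variables preserves concavity. Hence $h_G$ is a finite concave function of $\gamma$.

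Now take a jammed state at strain $\gamma$ with network $G$, and any other configuration, denoted by primes, at strain $\gamma'$ and the same $L$. With ${\bf v}_i=\Lambda'({\bf s}_i'-{\bf s}_i)$ we have
\begin{equation}
{\bf r}_b'-{\bf r}_b=(\gamma'-\gamma)\,r_{b,2}\,{\bf e}_1+{\bf v}_i-{\bf v}_j\enspace.
\end{equation}
Multiply the inequality $r_b'-r_b\ge\hat{\bf r}_b\cdot({\bf r}_b'-{\bf r}_b)$ by $f_b$ and sum over $G$. The terms containing the ${\bf v}_i$ cancel by force balance, leaving
\begin{equation}
\sum_{b\in G}\delta_b^{\alpha-1}(\delta_b-\delta_b')\ge-V\sigma(\gamma'-\gamma)\enspace.
\end{equation}
Since the primed positions are arbitrary,
\begin{equation}
S\,h_G(\gamma')\le\alpha E+V\sigma(\gamma'-\gamma)\enspace.
\label{ekey}
\end{equation}
Setting $\gamma'=\gamma$ bounds $h_G(\gamma)$ from above, and the state itself shows that $h_G(\gamma)$ is positive. Thus
\begin{equation}
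0<h_G(\gamma)\le\delta_{\max}\enspace.
\label{ewindow}
\end{equation}

We may take $\gamma\in[0,1]$ and ${\bf s}_i\in[0,1]^D$. Only finitely many bonds can then be contacts, so only finitely many networks occur. For each network that occurs in a jammed state, $h_G$ has a maximum $H_G>0$ on $[0,1]$, at some strain $\gamma_m$.

Let $a$ be the left endpoint of the part of $[0,1]$ where $h_G>0$. For $a<\gamma\le\gamma_m$, concavity gives $h_G(\gamma)\ge H_G(\gamma-a)/(\gamma_m-a)$. So $h_G(\gamma)\le\varepsilon$ requires $\gamma-a\le(\gamma_m-a)\varepsilon/H_G$. The same argument applies to the right of $\gamma_m$. The part of $[0,1]$ where $0<h_G\le\varepsilon$ therefore has length at most $\varepsilon/H_G$.

Let $\ell(p)$ be the total length of the set of strains in $[0,1]$ at which there {\it exists} a jammed state with pressure at most $p$. Equations~(\ref{edmax}) and (\ref{ewindow}) give
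\begin{equation}
\ell(p)\le(2DVp)^{1/(\alpha-1)}\sum_G\frac1{H_G}\enspace.
\label{elength}
\end{equation}
Since $F(p)\le\ell(p)$, this proves the upper bound of Theorem 2.

For the lower bound, suppose that a run is jammed at $\gamma_2$ and unjammed at some earlier strain. Let $\gamma_e$ be the supremum of those earlier strains. By Eq.~(\ref{erun}), $\gamma_e<\gamma_2$ and $0<u\le c_0(\gamma-\gamma_e)$ on $(\gamma_e,\gamma_2]$. In particular the run has an event. In an intermittent ensemble there is a $t_0>0$ such that, with positive probability, a run contains such an interval of length at least $t_0$. Since $p=K^{1/\alpha}u^{\alpha-1}$ with $K$ bounded, the lower bound follows. This completes the proof of Theorem 2.

\subsection{Energy Branches}
\label{sbranch}

States need not be isolated, nor vary smoothly with $\gamma$. We now show that their energies nevertheless lie on finitely many smooth curves.

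Call a set or function {\it definable} if it can be described by a finite formula built from real polynomials, the exponential function, inequalities, logical operations, and quantifiers over real variables. The set of states $(L,\gamma,\{{\bf s}_i\})$ with $\gamma\in[0,1]$ and ${\bf s}_i\in[0,1]^D$ is definable, and so are $E$, $p$ and $\sigma$. By Wilkie's theorem \cite{Wilkie} the definable sets form an o-minimal structure. We use three standard consequences \cite{Dries}.

(i) A definable set is a finite disjoint union of connected $C^1$ manifolds, called cells, which can be chosen so that given definable functions are $C^1$ on each. On the line the cells are points and open intervals. In the plane they are points, vertical segments, graphs over open intervals, and open bands.

(ii) From a definable family of non-empty sets one can choose one point of each set as a definable function of the parameter.

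(iii) A definable function of one variable is piecewise monotone, so it has one-sided limits, possibly infinite. Its derivative is also definable.

At fixed $(L,\gamma)$, the gradient of $E$ vanishes on each cell of the set of states. So $E$ is constant on each cell and takes finitely many values. (This is the usual proof of Sard's theorem for definable functions.)

Now fix $L$, and apply (i) to the set of pairs $(\gamma,u)$ realized by jammed states. Its vertical sections are finite. Hence finitely many {\it cut points} divide $[0,1]$ into open intervals, over each of which this set consists of finitely many $C^1$ {\it branches},
\begin{equation}
0<u_1(\gamma)<\dots<u_m(\gamma)\enspace.
\end{equation}
We let $u_0\equiv0$ represent the unjammed states.

Except at finitely many strains, {\it every} state on branch $k\ge1$ satisfies
\begin{equation}
du_k/d\gamma=\sigma/u_k^{\alpha-1}=\mu K^{1/\alpha}\enspace.
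\label{eslope}
\end{equation}
Otherwise there would be a violating state at each strain of some interval. By (ii) and (i) we could choose these states to form a $C^1$ family on a subinterval, contradicting Eq.~(\ref{ework}). We add the exceptional strains to the cut points. Equation~(\ref{eK}) then gives $|du_k/d\gamma|\le c_0$.

The same argument at fixed $\gamma$ gives finitely many branches $u_k(\phi)$, with
\begin{equation}
du_k/d\ln\phi=K^{1/\alpha}+u_k/\alpha\enspace.
\label{eslope2}
\end{equation}

Next we show that the branch determines the pressure. Let $B$ be the set of $(L,\gamma)$ at which two states have equal energies but different pressures. If $B$ had an interior, then by (ii) and (i) we could choose two such states as $C^1$ functions on some open set. Their energies would be the same function of $(L,\gamma)$, so Eq.~(\ref{ework}) would make their pressures equal, a contradiction. Thus $B$ consists of finitely many points, graphs over intervals of $L$, and segments of constant $L$. These segments give the finitely many packing fractions excluded in Theorem 3.

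For any other $L$, only finitely many strains belong to $B$. After adding further cut points, each branch carries a single $C^1$ pressure $p_k(\gamma)$, and each of $u_k$ and $p_k$ is either constant or has a non-vanishing derivative.

\subsection{QS Ensemble}

We now prove Theorem 3. Consider a branch that tends to zero at an endpoint $\gamma_e$ of its interval, and put $t=|\gamma-\gamma_e|$. The bound on the slope gives $u_k\le c_0t$. Since $p_k$ is monotone, every strain between $\gamma_e$ and $\gamma$ carries a jammed state of pressure at most $p_k(\gamma)$. So $t\le\ell(p_k)\le Cu_k$, by Eqs.~(\ref{elength}) and (\ref{eK}).

By (iii), $du_k/dt$ has a limit as $t\to0$. This limit equals that of $u_k/t$, which we have just shown to be finite and non-zero. By (iii) and Eq.~(\ref{eK}), $K$ has a finite positive limit $K_e$. Equation~(\ref{eslope}) then shows that $\mu$ has a limit $\mu_e\ne0$, and that $u_k\simeq|\mu_e|K_e^{1/\alpha}t$. This gives Eq.~(\ref{elocal}) on the branch.

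The derivative of $p_k^{1/(\alpha-1)}$ with respect to $t$ also has a limit by (iii), and by Eq.~(\ref{elocal}) this limit is $|\mu_e|K_e^{1/(\alpha-1)}$. Hence
\begin{equation}
\frac{dt}{dp_k}\simeq\frac{p_k^{-(\alpha-2)/(\alpha-1)}}{(\alpha-1)|\mu_e|K_e^{1/(\alpha-1)}}\enspace.
\label{ejac}
\end{equation}

It remains to find how the branches are populated. Extend the cut points and branches periodically to $[0,\Gamma]$. Between consecutive cut points a run has $u(\gamma)=u_{k(\gamma)}(\gamma)$ for some index $k(\gamma)\ge0$. We claim that {\it $k(\gamma)$ cannot increase}.

On a closed subinterval, neighboring branches (including $u_0$) are separated by at least some $g>0$. If $k(\gamma)=k<m$ and $0<\gamma'-\gamma<g/2c_0$, then Eq.~(\ref{erun}) and the bound on the slope give
\begin{equation}
u(\gamma')\le u_k(\gamma')+2c_0(\gamma'-\gamma)<u_{k+1}(\gamma')\enspace.
\label{emono}
\end{equation}
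This proves the claim.

It follows that a run changes branch a bounded number of times, and that it stays on a single branch sufficiently close to each side of each cut point. Its events are exactly the branch ends with $u_k\to0$ that it occupies in this way.

Choose $p_*$ smaller than every non-zero endpoint value of every $p_k$. Pressures in $(0,p_*)$ then occur only on the finitely many branches that end at zero. Labeling these ends by $e$, a change of variable gives
\begin{equation}
{\cal P}(p|\phi)=\frac1\Gamma\sum_e w_e(p)\left(\frac{dt}{dp}\right)_e\enspace,
\label{esum}
\end{equation}
where $w_e(p)$ is the probability that the run is on branch $e$ at the strain where that branch has pressure $p$. For each run, the indicator of being on that branch is constant for small enough $p$. By bounded convergence, $w_e(p)$ tends to the probability that the run has the event $e$.

Inserting Eq.~(\ref{ejac}) into Eq.~(\ref{esum}) gives Eqs.~(\ref{emain}) and (\ref{eA}). The sum has finitely many terms, so ${\cal A}$ is finite. An intermittent ensemble has events with positive probability, so in that case ${\cal A}>0$. This proves Theorem 3.

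\subsection{RAND Ensemble}

At $\gamma=0$, rescaling all positions with the box shows that $h_G=1-m_GL$, where $m_G\ge0$ does not depend on $L$. By Eq.~(\ref{ewindow}), a jammed state has
\begin{equation}
0<1-m_GL\le\delta_{\max}\le1/2
\end{equation}
for one of finitely many networks, each with $m_G>0$. At fixed $L$ this bounds $\delta_{\max}$ away from zero, and hence also $p$, by Eq.~(\ref{edmax}). It also shows that the values of $L$ that admit a jammed state with $\delta_{\max}\le\varepsilon$ have total length at most $\varepsilon\sum_G1/m_G$. This gives the gap and the upper bound in Theorem 1.

For the lower bound, we work on the torus of reduced coordinates. Let $Z$ be the component that makes $\phi_0$ a jamming density. By (i), the overlap-free set at $\phi_0$ has finitely many components, and these are compact. So $Z$ has a compact neighborhood $U$ that meets no other component.

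Choose $\eta>0$ so that $4\eta$ is less than the minimum of $u$ on $\partial U$ at $\phi_0$, and less than every non-zero limit $u_k(\phi_0^+)$ of a branch. Let $W$ be the part of $U$ where $u<\eta$ at $\phi_0$. It has positive volume.

For $\phi$ slightly above $\phi_0$ we have $u<2\eta$ on $W$, while $u>3\eta$ on $\partial U$ and on every branch with a non-zero limit. A quench that starts in $W$ therefore stays in $U$. It cannot reach $E=0$. Indeed, a configuration in $U$ that is overlap-free at $\phi>\phi_0$ would belong to $Z$ and have no touching pair at $\phi_0$.

The quench must then end on a branch with $u_k(\phi_0^+)=0$. By Eqs.~(\ref{eslope2}) and (\ref{eK}), its pressure satisfies $0<p\le C(\phi-\phi_0)^{\alpha-1}$. The probability of starting in $W$ is positive and independent of $\phi$, so integrating over $\phi$ completes the proof of Theorem 1.

\section{Consequences for Data Fitting}

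The theorems concern the limit $p\to0$ at fixed $N$, which is the limit in which Eq.~(\ref{eVWOT}) was proposed. We have no useful lower bound on the width of the asymptotic region as $N$ grows, and it may be narrower than a histogram bin in Ref.~\cite{VWOT}. The upturn seen there can thus be real, and we do not exclude an effective power law at intermediate pressures. We therefore give three relations that hold at all pressures, with no hidden dependence on $N$, followed by an example.

The first relation is a finite-pressure counterpart of Eq.~(\ref{eA}). Suppose that a run meets $n\Gamma$ distinct contact networks at pressures in $(0,p_1]$. For any $K_0,\mu_0>0$, the fraction of the strain that it spends in states with $0<p\le p_1$, $K\ge K_0$ and $|\mu|\ge\mu_0$ is at most
\begin{equation}
\frac{2n}{\mu_0}\left(\frac{p_1}{K_0}\right)^{1/(\alpha-1)}\enspace.
\label{efinite}
\end{equation}
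To see this, take such a state with network $G$ and $\sigma>0$. By Eq.~(\ref{ekey}), $h_G(\gamma')>0$ requires
\begin{equation}
\gamma-\gamma'<\frac{\alpha E}{V\sigma}=\frac{1}{\mu}\left(\frac pK\right)^{1/(\alpha-1)}\enspace.
\end{equation}
So $\gamma$ lies in the interval where $h_G>0$, within a distance $(p_1/K_0)^{1/(\alpha-1)}/\mu_0$ of its left end. For $\sigma<0$ it lies within the same distance of the right end. Summing over networks gives Eq.~(\ref{efinite}).

The second relation identifies what an upturn measures. We have shown that $u(\gamma)$ follows Eq.~(\ref{eslope}) between a bounded number of jumps, which we call avalanches. By Eq.~(\ref{erun}) all of them are downward. Let $\nu(u)$ be the mean number of avalanches per unit strain that start above $u$ and end below it. Let ${\cal Q}(u)$ be the probability density of $u$, and let $v(u)$ be the mean of $\mu K^{1/\alpha}$ at given $u$. Constant branches, on which $\mu=0$, are left out of ${\cal Q}$. In a steady state, for almost every $u>0$,
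\begin{equation}
{\cal Q}(u)\,v(u)=\nu(u)\enspace.
\label{eflux}
\end{equation}
This is an instance of the level-crossing balance used in queueing theory \cite{Brill}. To prove it, take a smooth function $\Psi$ whose derivative has compact support in $u>0$. Along a run,
\begin{align}
\Psi(u(\Gamma))-\Psi(u(0))={}&\int_0^\Gamma\Psi'(u)\,\mu K^{1/\alpha}\,d\gamma\nonumber\\
&-\sum_{\rm jumps}\int_{u_{\rm after}}^{u_{\rm before}}\Psi'(u)\,du\enspace.
\end{align}
In a steady state the left side averages to zero, so $\int\Psi'({\cal Q}v-\nu)\,du=0$. Since $\Psi'$ is arbitrary, Eq.~(\ref{eflux}) follows.

For harmonic particles $p=K^{1/2}u$, so ${\cal Q}$ is a rescaled pressure histogram to the extent that $K$ does not fluctuate. Equation~(\ref{eflux}) allows only two causes for an upturn at small $u$. Either $v$ falls, which at constant $K$ means a falling mean stress ratio, or $\nu$ rises.

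The second possibility is restrictive, because $\nu(u)-\nu(2u)$ cannot exceed the rate of avalanches that start in $(u,2u]$. Suppose that $v>0$ is constant and ${\cal Q}\propto u^{-\zeta}$, with $\zeta>0$, over a range containing this window. That rate is then at least $v{\cal Q}(u)(1-2^{-\zeta})$, while the fraction of the strain spent in the window is at most $u{\cal Q}(u)$. The mean strain per avalanche in the window is therefore at most
\begin{equation}
\frac{u}{v\,(1-2^{-\zeta})}\enspace,
\end{equation}
a bound that shrinks in proportion to $u$. Both $v$ and $\nu$ can be read off from the same runs that produce the histogram.

The third relation shows where a non-trivial $y$ would have to originate. Decompress any jammed state $i$ at fixed strain, relaxing as one goes, so that $u$ never increases. Let $\phi_{Ji}$ be the packing fraction at which it first unjams, and let $K_{\min}$ be the infimum of $K$ on the way. By the argument of Eq.~(\ref{emono}), $u$ follows the branches of Eq.~(\ref{eslope2}) between finitely many downward jumps. Hence $u\ge K_{\min}^{1/\alpha}\ln(\phi/\phi_{Ji})$ in the initial state, and
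\begin{equation}
p\ge K_{\min}\,[\ln(\phi/\phi_{Ji})]^{\alpha-1}\enspace,
\label{edecomp}
\end{equation}
whatever rearrangements occur.

Suppose that $K_{\min}$ stays bounded away from zero as $N\to\infty$ and $\phi\to\phi_J$. This is expected if the overlap distribution keeps its shape, though we have not proved it. Then $y>\alpha-1$ is possible only if typical sheared states have $(\phi-\phi_{Ji})/(\phi-\phi_J)\to0$. Their thresholds must follow $\phi$ with unit slope. This makes quantitative the suggestion of Ref.~\cite{OlssonTeitel} that a non-trivial $y$ reflects a dependence of the ensemble on $\phi$.

Finally, a small example shows that the exponents of the mean pressure and of the histogram can really differ. Take two disks with the diameters $1$ and $1.4$ used in Ref.~\cite{VWOT}, so that $d_{12}=1.2$. For $0\le\gamma\le1$, the images of one disk form a lattice of non-obtuse triangles congruent to the one with vertices $(0,0)$, $(L,0)$, $(\gamma L,L)$. The farthest the other disk can be from all these images is the circumradius,
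\begin{equation}
\rho=\frac L2\left[\frac{25}{16}+\frac32\tau^2+\tau^4\right]^{1/2},\quad\tau=\gamma-\frac12\enspace.
\end{equation}
Let $x=\max(0,1-\rho/d_{12})$. The ground state has $x^\alpha\le\alpha E\le Mx^\alpha$, and the sequence of ground states obeys Eq.~(\ref{erun}).

Jamming first occurs at $L=1.92$, at a packing fraction that we call $\phi_c$. Slightly above $\phi_c$, this run is jammed over a range of strain of order $(\phi-\phi_c)^{1/2}$, with $p$ of order $x^{\alpha-1}$. Its mean pressure is therefore of order $(\phi-\phi_c)^{\alpha-1/2}$. For harmonic disks the mean pressure grows with exponent $3/2$, and yet by Theorem 3 the histogram is finite at $p=0$.

\section{Conclusions}

We have determined the small-pressure behavior of the pressure distribution for finite systems of frictionless soft spheres. In intermittent quasistatic shear, and in static quenches averaged over $\phi$, the cumulative distribution scales as $p^{1/(\alpha-1)}$. For shearing we have also obtained the asymptotic density and its amplitude, Eqs.~(\ref{emain}) and (\ref{eA}). The exponent is fixed by the contact law. In particular, the distribution for sheared harmonic disks does not diverge as $p\to0$, and its limiting power cannot be used to test whether $y>1$.

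The value of $y$ in the infinite system remains open. Equation~(\ref{eflux}) shows that the observed upturn carries information about the stress ratio and the avalanche rate at low pressure. Equation~(\ref{edecomp}) indicates that a non-trivial $y$ should be sought in the dependence of the unjamming thresholds on the packing fraction at which the system was sheared.

\end{document}
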